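\documentclass[10pt,twocolumn,twoside]{IEEEtran}

\usepackage{cite}
\usepackage{amsmath,amssymb}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\ints}{\mathbb{Z}}
\newcommand{\bd}{\boldsymbol{d}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\xh}{\hat{\boldsymbol{x}}}
\newcommand{\bB}{\boldsymbol{B}}
\newcommand{\bF}{\boldsymbol{F}}
\newcommand{\bG}{\boldsymbol{G}}
\newcommand{\bH}{\boldsymbol{H}}
\newcommand{\bI}{\boldsymbol{I}}
\newcommand{\bT}{\boldsymbol{T}}
\newcommand{\Rset}{\mathcal{R}}
\newcommand{\Xset}{\mathcal{X}}
\newcommand{\Yset}{\mathcal{Y}}
\newcommand{\ml}{\mathrm{ML}}
\newcommand{\lat}{\mathrm{L}}
\newcommand{\app}{\mathrm{A}}
\newcommand{\tr}{^{\mathrm T}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{definition}{Definition}

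\begin{document}

\title{DMT Optimality of Regularized Lattice Decoders:\\ A Short Proof by MAP Comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The work gives a short proof of the theorem of Jald\'en and Elia that regularized lattice decoding attains the diversity-multiplexing tradeoff (DMT) of maximum-likelihood (ML) decoding, for every lattice design and every fading distribution under which the ML tradeoff curve is right continuous. The regularized decoder is known to be the maximum a posteriori (MAP) rule for Gaussian weights on the lattice. Its weighted error is therefore no larger than that of the ML decoder of a slightly enlarged codebook, and the theorem follows from this comparison. No minimum distance or pairwise error probability enters the proof.

One further inequality extends the proof to all constant-factor approximations of the decoder, including the lattice-reduction (LR)-aided linear ones. Neither proof uses the group structure of the lattice.
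\end{abstract}

\begin{IEEEkeywords}
Diversity-multiplexing tradeoff, lattice decoding, lattice reduction, MAP decoding, multiple-input multiple-output (MIMO), regularization.
\end{IEEEkeywords}

\section{Introduction}

On the linear fading channel
$$
\by=\bH\bx+\bw ,
$$
the codewords $\bx$ are commonly taken to be the points of a lattice that fall in a bounded region. A receiver that searches the whole lattice can use lattice reduction, but it may decide on points that are never sent. A quadratic penalty on the size of the candidate point is enough to prevent this from costing any diversity. Our purpose is to give a direct explanation of this fact.

\subsection{Background and previous work}

\subsubsection{Lattice decoding and the DMT}

The DMT of Zheng and Tse \cite{ZT} describes how error probability and rate scale together at high signal-to-noise ratio (SNR). Lattice decoding without a penalty can fall short of it \cite{GCD,TK}. El Gamal, Caire and Damen \cite{GCD} showed that random lattice codes do attain it over the i.i.d.\ Rayleigh channel, if the lattice search is preceded by minimum mean square error generalized decision feedback equalization (MMSE-GDFE). Jald\'en and Elia treated approximately universal codes in \cite{JEisit}, and then proved the general theorem in \cite{JE}: regularized decoding matches the ML diversity at multiplexing gain $r$ for any lattice design and any fading, provided the ML curve is right continuous at $r$.

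\subsubsection{Existing proofs}

The proof in \cite{JE} rests on a deep-fade lemma \cite[Lemma~1]{JE}. This lemma uses the ML error probability to bound the probability that the channel nearly annihilates a short lattice vector. It is derived from a pairwise error probability and from the limiting fraction of codewords in a small ball, and it is applied at a slightly higher multiplexing gain $r+\zeta$. The noise is then truncated at a second exponent, and the competing lattice points inside and outside a growing ball are handled separately.

Luzzi, Stehl\'e and Ling \cite[Th.~1]{LSL} recast the argument as a bound on the minimum distance of the regularized lattice, and thereby covered bounded distance decoders. Their proof quotes the same lemma and keeps the truncation and the two cases. We know of no proof of the general theorem that takes a different route.

\subsubsection{The MAP interpretation}

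MMSE lattice decoding is MAP decoding when the transmitted point has a discrete Gaussian distribution. This was shown for the Gaussian channel by Ling, Luzzi, Belfiore and Stehl\'e \cite{LLBS} and by Ling and Belfiore \cite{LB}, and for MIMO channels by Campello, Ling and Belfiore \cite{CLB}. In those works the transmitter actually uses that distribution, and the error probability is bounded through an equivalent noise.

\subsection{Principal results and outline}

Theorem~\ref{thm:main} in Section~\ref{sec:main} is the main theorem of \cite{JE}, with the same hypotheses and conclusion. Its proof, in Section~\ref{sec:proof}, consists of the chain of inequalities \eqref{eq:chain} and a bound on the tail of a Gaussian series. It invokes no lemma from earlier work.

Two ideas are borrowed. The passage to the multiplexing gain $r+\zeta$, followed by the limit $\zeta\to0$, is from \cite{JE}, and the MAP interpretation is from \cite{LLBS,LB,CLB}. The contribution is to use the \emph{optimality} of the MAP rule to compare two decoders directly, while the transmitter remains uniform over its finite codebook. This comparison replaces the deep-fade lemma, the noise truncation and the case analysis.

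Theorem~\ref{thm:approx} in Section~\ref{sec:efficient} is the extension to approximate decoders \cite[Th.~2]{JE}. The DMT optimality of LR-aided and of bounded distance decoders follows from it. Section~\ref{sec:general} discusses the scope of the argument, and Section~\ref{sec:conclusion} concludes.

\subsection{Notation}

Bold letters denote vectors and matrices, and $\|\bz\|_{\bT}^2=\bz\tr\bT\bz$. We write $f(\rho)\doteq\rho^{-d}$ if $-\log f(\rho)/\log\rho\to d$ as $\rho\to\infty$. The value $d=\infty$ is allowed, and means that $f$ decays faster than every power of $\rho$.

\section{System model}

\subsection{The generic MIMO channel}

The receiver knows $\bH\in\reals^{m\times n}$ and observes
\begin{equation}\label{eq:model}
\by=\bH\bx+\bw,\qquad \bw\sim\mathcal{N}(\boldsymbol{0},\bI),
\end{equation}
where $\bx$ is uniform over a finite codebook $\Xset\subset\reals^n$, and $\bx$, $\bH$ and $\bw$ are independent. The law of $\bH$ is arbitrary. It may depend on the SNR parameter $\rho\ge1$, but not on the codebook.

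The ML decoder of $\Xset$ minimizes $\|\by-\bH\bz\|$ over $\bz\in\Xset$. Here and below, ties are broken by any fixed rule. We denote its error probability by $P_{\ml}(\Xset)$, and recall that no decoder, randomized or not, has a smaller one. In particular, magnifying a codebook cannot hurt:
\begin{equation}\label{eq:magnify}
P_{\ml}(t\Xset)\le P_{\ml}(\Xset)\qquad\text{for } t\ge1 .
\end{equation}
Indeed, a receiver for $t\Xset$ may form $\by/t+\sqrt{1-t^{-2}}\,\bw'$, with $\bw'$ an independent copy of $\bw$, and so reproduce the channel \eqref{eq:model} with codebook $\Xset$.

\subsection{The diversity-multiplexing tradeoff}

Let one codeword occupy $T$ channel uses. A family of codebooks $\Xset_r$, indexed by $\rho$, has multiplexing gain $r$ if $|\Xset_r|\doteq\rho^{rT}$. A decoder has diversity gain $d$ if its error probability is $\doteq\rho^{-d}$ \cite{ZT}. The ML curve is thus defined by
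$$
P_{\ml}(\Xset_r)\doteq\rho^{-d_{\ml}(r)},\qquad d_{\ml}(r)\in[0,\infty].
$$
It is right continuous at $r$ if $d_{\ml}(r+\zeta)$ exists for all small $\zeta\ge0$ and tends to $d_{\ml}(r)$ as $\zeta\to0^+$.

\section{Lattice codes and decoding}

\subsection{Lattice designs}

\begin{definition}[Lattice design \cite{JE}]
Fix a lattice $\Lambda=\bG\ints^n$, with $\bG$ invertible, and a compact convex set $\Rset\subset\reals^n$ having the origin as an interior point. The design $(\Lambda,\Rset)$ assigns to each $r\ge0$ the codebook
$$
\Xset_r=\Lambda_r\cap\Rset,\qquad \Lambda_r=\rho^{-rT/n}\Lambda .
$$
\end{definition}

We need only a crude count of lattice points. The set $\bG^{-1}\Rset$ lies between two cubes $[-a,a]^n$ and $[-b,b]^n$, and an interval $[-v,v]$ contains between $v$ and $2v+1$ integers. With $k_1=a^n$ and $k_2=(2b+1)^n$ it follows that
\begin{equation}\label{eq:count}
k_1s^n\rho^{rT}\le|\Lambda_r\cap s\Rset|\le k_2s^n\rho^{rT}\qquad\text{for } s\ge1 .
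\end{equation}
The case $s=1$ confirms that $\Xset_r$ has multiplexing gain $r$.

\subsection{DMT optimality of regularized lattice decoding}\label{sec:main}

Fix a symmetric positive definite matrix $\bT$. The \emph{regularized lattice decoder} is
\begin{equation}\label{eq:decoder}
\xh_{\lat}=\arg\min_{\bz\in\Lambda_r}\xi(\bz),\quad
\xi(\bz)=\|\by-\bH\bz\|^2+\|\bz\|_{\bT}^2 .
\end{equation}
Let $P_{\lat}(r)=\mathrm{P}(\xh_{\lat}\neq\bx)$ for $\bx$ uniform over $\Xset_r$.

\begin{theorem}[{\cite[Th.~1]{JE}}]\label{thm:main}
Let the lattice design and the fading distribution be arbitrary, and let $r\ge0$. If $d_{\ml}$ is right continuous at $r$, then
$$
P_{\lat}(r)\doteq\rho^{-d_{\ml}(r)} .
$$
\end{theorem}

The idea is to give each lattice point the weight
$$
q(\bz)=e^{-\|\bz\|_{\bT}^2/2}.
$$
For these weights $\xh_{\lat}$ is the best possible decoder. The weights are bounded below on the codebook, and their total outside a slightly larger codebook is negligible.

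\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

For a decoder $D=D(\by,\bH)$ with values in $\Lambda_r$, define the weighted error
$$
W(D)=\sum_{\bz\in\Lambda_r}q(\bz)\,\mathrm{P}(D\neq\bz\mid\bz\text{ is sent}).
$$
Writing out the Gaussian density of $\by$, and exchanging the order of sum and integral (all terms are nonnegative), gives
\begin{equation}\label{eq:W}
W(D)=(2\pi)^{-m/2}\,\mathrm{E}_{\bH}\!\int
\sum_{\bz\in\Lambda_r,\ \bz\neq D}e^{-\xi(\bz)/2}\,d\by .
\end{equation}
For each $(\by,\bH)$ the decoder removes one term from the sum, and $\xh_{\lat}$ removes the largest. Hence $\xh_{\lat}$ minimizes $W$.

Now fix a small $\zeta>0$, put $t=\rho^{\zeta T/n}$, and let $\xh_{\Yset}$ be the ML decoder of the enlarged codebook
$$
\Yset=\Lambda_r\cap t\Rset=t\,\Xset_{r+\zeta}.
$$
With $q_0=\min_{\bz\in\Rset}q(\bz)>0$, we have
\begin{align}
q_0|\Xset_r|\,P_{\lat}(r)&\le W(\xh_{\lat})\le W(\xh_{\Yset})\nonumber\\
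&\le|\Xset_{r+\zeta}|\,P_{\ml}(\Xset_{r+\zeta})+\sum_{\bz\in\Lambda_r\setminus t\Rset}q(\bz).
\label{eq:chain}
\end{align}
The first inequality keeps only the terms $\bz\in\Xset_r$ of $W(\xh_{\lat})$, and the second is the minimality just shown. The third bounds the weights by $1$ on $\Yset$ and the error probabilities by $1$ off $\Yset$, and then applies \eqref{eq:magnify}.

The last sum is negligible. Choose $\gamma>0$ such that $\Rset$ contains $\{\bz:\|\bz\|_{\bT}^2\le\gamma\}$. Every point outside $t\Rset$ lies in a shell $(j+1)\Rset\setminus j\Rset$ with integer $j\ge\lfloor t\rfloor$, and there $q(\bz)\le e^{-\gamma j^2/2}$. By \eqref{eq:count},
\begin{equation}\label{eq:tail}
\sum_{\bz\in\Lambda_r\setminus t\Rset}q(\bz)\le k_2\rho^{rT}\sum_{j\ge\lfloor t\rfloor}(j+1)^ne^{-\gamma j^2/2}\doteq\rho^{-\infty},
\end{equation}
since the series is $O(e^{-\gamma\lfloor t\rfloor^2/4})$ and $t$ is a positive power of $\rho$.

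Dividing \eqref{eq:chain} by $q_0|\Xset_r|$, and using $|\Xset_{r+\zeta}|/|\Xset_r|\doteq\rho^{\zeta T}$, we obtain
\begin{equation}\label{eq:exponent}
\liminf_{\rho\to\infty}\frac{-\log P_{\lat}(r)}{\log\rho}\ge d_{\ml}(r+\zeta)-\zeta T .
\end{equation}
The right side tends to $d_{\ml}(r)$ as $\zeta\to0^+$. The matching bound on the upper limit follows from $P_{\lat}(r)\ge P_{\ml}(\Xset_r)$. \hfill$\square$

\subsection{The role of the regularization}

The decoder without a penalty corresponds to $\bT=\boldsymbol{0}$, that is, to $q\equiv1$. The last sum in \eqref{eq:chain} is then infinite and the bound is empty, in agreement with the negative results of \cite{GCD,TK}. Any positive definite $\bT$ makes that sum negligible. The choice of $\bT$ enters only through the constants $q_0$ and $\gamma$, which explains why it does not affect the diversity.

\section{Computationally efficient decoding}\label{sec:efficient}

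\subsection{DMT optimality of approximate lattice decoding}

Let $C\ge1$ be independent of $\rho$. A point $\bz\in\Lambda_r$ is a \emph{$C$-approximate solution} of \eqref{eq:decoder} if $\xi(\bz)\le C\xi(\xh_{\lat})$.

\begin{theorem}[{\cite[Th.~2]{JE}}]\label{thm:approx}
Under the hypothesis of Theorem~\ref{thm:main}, every decoder $\xh_{\app}$ that always returns a $C$-approximate solution has diversity gain $d_{\ml}(r)$.
\end{theorem}

\noindent\emph{Proof:} If the decoder is randomized, condition on its internal randomness; the bound below does not depend on it. For every $\bu\in\Lambda_r$, with both sums taken over $\Lambda_r$,
\begin{equation}\label{eq:swap}
\sum_{\bz\neq\xh_{\app}}e^{-\xi(\bz)/2}\le\sum_{\bz\neq\bu}e^{-\xi(\bz)/(2C)} .
\end{equation}
The terms with $\bz\notin\{\xh_{\app},\bu\}$ compare one by one. If $\bu\neq\xh_{\app}$, one term is left on each side, and $e^{-\xi(\bu)/2}\le e^{-\xi(\xh_{\app})/(2C)}$ because $\xi(\xh_{\app})\le C\xi(\bu)$.

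Take $\bu=\xh_{\Yset}$ and integrate as in \eqref{eq:W}. This gives
$$
W(\xh_{\app})\le C^{m/2}\sum_{\bz\in\Lambda_r}q(\bz)^{1/C}\,\mathrm{P}_C(\xh_{\Yset}\neq\bz\mid\bz\text{ is sent}),
$$
where $\mathrm{P}_C$ refers to noise of covariance $C\bI$. In that noise, the ML error probability of $\Yset$ is $P_{\ml}(tC^{-1/2}\Xset_{r+\zeta})$. By \eqref{eq:magnify} this is at most $P_{\ml}(\Xset_{r+\zeta})$ once $t^2\ge C$. Hence, for large $\rho$,
\begin{multline*}
C^{-m/2}q_0|\Xset_r|\,\mathrm{P}(\xh_{\app}\neq\bx)\\
\le|\Xset_{r+\zeta}|\,P_{\ml}(\Xset_{r+\zeta})+\sum_{\bz\in\Lambda_r\setminus t\Rset}q(\bz)^{1/C}.
\end{multline*}
The last sum obeys \eqref{eq:tail} with $\gamma/C$ in place of $\gamma$, and the proof ends as before. \hfill$\square$

\subsection{DMT optimality of LR-aided and bounded distance decoding}

Choose a square matrix $\bB$ with $\bB\tr\bB=\bH\tr\bH+\bT$, and put $\bF=(\bB\tr)^{-1}\bH\tr$. Expanding both sides shows, as in \cite[App.~A]{JE}, that
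\begin{equation}\label{eq:squares}
\xi(\bz)=\|\bF\by-\bB\bz\|^2+\Gamma
\end{equation}
with $\Gamma$ independent of $\bz$. Moreover $\Gamma=\xi(\bB^{-1}\bF\by)\ge0$. Thus \eqref{eq:decoder} is a closest vector problem in the lattice $\bB\Lambda_r$. A point whose distance from $\bF\by$ is within a factor $\alpha\ge1$ of the smallest gives an $\alpha^2$-approximate solution.

The LR-aided linear and successive interference cancellation (SIC) decoders are Babai's rounding and nearest plane procedures, applied to the target $\bF\by$ and an LLL-reduced basis \cite{LLL} of $\bB\Lambda_r$.

\begin{corollary}[{\cite[Cor.~2.1]{JE}}]\label{cor:lr}
Under the hypothesis of Theorem~\ref{thm:main}, the LR-aided linear and SIC decoders have diversity gain $d_{\ml}(r)$.
\end{corollary}

\noindent\emph{Proof:} Babai \cite{Babai} proved that, for any target and any LLL-reduced basis (with parameter $3/4$) of a lattice of rank $n$, the two procedures return lattice points whose distances from the target are within the respective factors $1+2n(9/2)^{n/2}$ and $2^{n/2}$ of the smallest. Apply \eqref{eq:squares} and Theorem~\ref{thm:approx}. \hfill$\square$
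\vspace{3pt}

Let $\lambda$ be the length of a shortest nonzero vector of $\bB\Lambda_r$, and fix $0<\eta\le1/2$. A \emph{bounded distance decoder} returns $\xh_{\lat}$ whenever $\|\bF\by-\bB\xh_{\lat}\|<\eta\lambda$, and is otherwise unconstrained.

\begin{corollary}[{\cite[Th.~1]{LSL}}]\label{cor:bdd}
Under the hypothesis of Theorem~\ref{thm:main}, every bounded distance decoder has diversity gain $d_{\ml}(r)$.
\end{corollary}

\noindent\emph{Proof:} Put $C=(1+1/\eta)^2$. Let $\xh_{\app}$ be a $C$-approximate solution other than $\xh_{\lat}$ if there is one, and let $\xh_{\app}=\xh_{\lat}$ otherwise. Suppose that $\xh_{\lat}=\xh_{\app}=\bx$, so that $\bx$ is the only $C$-approximate solution. Take $\bd\in\Lambda_r$ with $\|\bB\bd\|=\lambda$. If $\|\bF\by-\bB\bx\|\ge\eta\lambda$, the triangle inequality and \eqref{eq:squares} make $\bx+\bd$ a second such solution. Hence $\|\bF\by-\bB\bx\|<\eta\lambda$, and the bounded distance decoder returns $\bx$.

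Its error probability therefore lies between $P_{\ml}(\Xset_r)$ and $P_{\lat}(r)+\mathrm{P}(\xh_{\app}\neq\bx)$. Theorems~\ref{thm:main} and~\ref{thm:approx} complete the proof. \hfill$\square$
\vspace{3pt}

The complexity bound of \cite[Th.~3]{JE} combines Corollary~\ref{cor:lr} with a separate estimate of the running time of the LLL algorithm. We do not revisit that estimate.

\section{Generalizations}\label{sec:general}

\subsection{Constellations without group structure}

The proofs of Theorems~\ref{thm:main} and~\ref{thm:approx} use the lattice only through the count \eqref{eq:count}. Both theorems therefore hold for every set $\Lambda\subset\reals^n$ for which $|\Lambda\cap s\Rset|/s^n$ stays between two positive constants for $s\ge1$. This includes all finite unions of translates of a lattice that meet $\Rset$. In contrast, the deep-fade lemma of \cite{JE} adds a lattice vector to the transmitted codeword, and so relies on closure under addition.

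\subsection{Lower bounds on the diversity}

Continuity is used only after \eqref{eq:exponent}. Without it, \eqref{eq:exponent} still holds with any lower bound on the ML diversity in place of $d_{\ml}$. Every right continuous lower bound on the ML curve thus applies to the regularized decoder as well, as observed in \cite[Sec.~V-D]{JE}.

\subsection{The noise distribution}

No property of the fading law is used. The Gaussian noise assumed in Theorems~\ref{thm:main} and~\ref{thm:approx} is used, in \eqref{eq:magnify} and \eqref{eq:W}. The argument therefore does not reproduce the separate remarks on non-Gaussian noise in \cite[Sec.~V-C]{JE}.

\section{Conclusion}\label{sec:conclusion}

The work derived the DMT optimality of regularized lattice decoding from the optimality of the MAP rule. Under Gaussian weights the regularized decoder does at least as well as the ML decoder of a larger codebook. Enlarging the codebook by a factor $\rho^{\zeta T}$ captures all but a negligible part of the weight, and continuity of the ML curve makes the cost of this enlargement vanish with $\zeta$. Solving the lattice search only to within a constant factor amounts, by \eqref{eq:swap}, to a constant increase in the noise variance, which the same enlargement absorbs.

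\end{document}
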